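\documentclass{amsart}
\usepackage{amssymb,mathtools,enumerate}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem*{strategy}{Strategy}
\numberwithin{equation}{section}

\newcommand{\uhr}{{\upharpoonright}}
\newcommand{\Mn}{\widehat M}
\newcommand{\Hit}{\mathrm{Hit}}
\newcommand{\Miss}{\mathrm{Miss}}

\title{Divergence of universal enumerable predictors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study whether a universal predictor can learn the law of every individual
random sequence, and show that none can. For each universal left-c.e.\
semimeasure and each $\eta>0$, some Martin-L\"of random sequence has infinitely
many bits that receive conditional probability below $\eta$, even after
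normalization. Failure of convergence was previously known for semimeasures
that are Bayesian mixtures. Our sequence is Schnorr random relative to the
halting problem, hence weakly 2-random, whereas computable randomness relative
to the halting problem guarantees convergence. This answers two questions of
Lattimore and Hutter and closes a problem posed by Hutter in 2003. The result
extends from the fair coin to every computable ergodic source of positive
entropy. The proof adapts the nested games that Barmpalias and Liu played
against enumerable betting strategies.
\end{abstract}

\maketitle
\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}

A forecaster watches a sequence of bits and announces a probability for each
bit before it is shown. Solomonoff \cite{Sol} proved that a single forecaster
serves for all computable sources: with probability one, its forecasts approach
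the true conditional probabilities. Such a statement says nothing about any
given sequence, and one purpose of algorithmic randomness is to name the
sequences on which it holds. For the law of large numbers or the law of the
iterated logarithm, Martin-L\"of randomness is enough. For Solomonoff's theorem
it is not enough, at least with the usual choices of forecaster. Two remedies
suggest themselves:
\begin{enumerate}[\hspace{0.5cm}(a)]
\item choose the universal forecaster with more care;
\item require somewhat more randomness of the sequence.
\end{enumerate}
We rule out (a) and locate the amount of randomness that (b) requires.
Informally,
\begin{equation*}
\parbox{10.5cm}{every universal enumerable forecaster makes arbitrarily bad
forecasts, infinitely often, on sequences that are far more random than
Martin-L\"of's definition demands.}
\end{equation*}

\medskip
\noindent\textbf{Hutter's question}.
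A \emph{semimeasure} is a function $M:2^{<\omega}\to[0,1]$ with
$M(\sigma)\geq M(\sigma0)+M(\sigma1)$. It is \emph{left-c.e.}\ (or lower
semicomputable) if its values can be computably approximated from below.

\begin{definition}[Universal semimeasure \cite{ZL}]
A left-c.e.\ semimeasure $M$ is \emph{universal} if for each left-c.e.\
semimeasure $\nu$ there is $c>0$ with $M\geq c\,\nu$.
\end{definition}

The standard examples are the \emph{universal mixtures} $\sum_i w_i\nu_i$,
where $(\nu_i)$ lists all left-c.e.\ semimeasures and the weights are positive.
There are other examples \cite{WSH}. The forecast of $M$ for the bit $b$ after
$\sigma$, and its normalized version, are
\[
M(b\mid\sigma)=\frac{M(\sigma b)}{M(\sigma)}
\quad\leq\quad
\Mn(b\mid\sigma)=\frac{M(\sigma b)}{M(\sigma0)+M(\sigma1)} .
\]
Given a computable measure $\mu$, we say that $M$ \emph{converges on} a real
$x\in2^\omega$ if
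\[
M(x(n)\mid x\uhr n)-\mu(x(n)\mid x\uhr n)\longrightarrow0,
\]
and similarly for $\Mn$. Hutter \cite{Hut} asked whether universal prediction
converges on all Martin-L\"of random reals. After the work of Hutter and
Muchnik \cite{HM} and of Lattimore and Hutter \cite{LH}, the answer is known to
be negative for mixtures. Lattimore and Hutter raised the following two
questions for the uniform measure $\lambda$, which are precise forms of (a)
and (b).
\begin{align}
&\parbox{10cm}{Does some universal semimeasure, not a mixture, converge on all
Martin-L\"of random reals?}\label{q1}\\[4pt]
&\parbox{10cm}{What if Martin-L\"of randomness is replaced by a notion between
it and 2-randomness, such as weak 2-randomness?}\label{q2}
\end{align}
We know of no answer to either question in the literature.

\subsection{Our contribution}
The notions relevant to \eqref{q2} form a chain, whose terms are defined in
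\S\ref{notation}:
\begin{align*}
\text{2-random}&\Rightarrow\text{computably random relative to }\emptyset'
\Rightarrow\text{Schnorr random relative to }\emptyset'\\
&\Rightarrow\text{weakly 2-random}\Rightarrow\text{Martin-L\"of random}.
\end{align*}
Our main result answers \eqref{q1} negatively, and does the same for
\eqref{q2} up to the third term of the chain.

\begin{theorem}[Fair coin]\label{thmcoin}
For every universal semimeasure $M$ and every $\eta>0$ there is a real $x$,
Schnorr random relative to $\emptyset'$, such that for infinitely many $n$
\[
M(x(n)\mid x\uhr n)\leq\Mn(x(n)\mid x\uhr n)<\eta .
\]
\end{theorem}

This is a special case of a theorem about general sources. Call $\mu$
\emph{$\gamma$-uncertain} if $\mu$-almost every real has infinitely many
prefixes $\sigma$ with $\mu(0\mid\sigma)\geq\gamma$ and
$\mu(1\mid\sigma)\geq\gamma$. Every ergodic measure of positive entropy is
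$\gamma$-uncertain for some $\gamma>0$.\footnote{Take $\gamma$ whose binary
entropy is below the entropy of $\mu$. On the reals with finitely many such
prefixes, the strong law for martingale differences almost surely bounds
$\limsup_n-\frac1n\log\mu(x\uhr n)$ by the binary entropy of $\gamma$. By the
Shannon--McMillan--Breiman theorem these reals form a null set.}

\begin{theorem}[Uncertain sources]\label{thmmain}
Let $\mu$ be a computable $\gamma$-uncertain measure and let $0<\delta<\gamma$.
For every universal semimeasure $M$ and every $\eta>0$ there is a real $x$,
$\mu$-Schnorr random relative to $\emptyset'$, such that for infinitely many $n$
\[
\mu(x(n)\mid x\uhr n)\geq\delta
\qquad\text{and}\qquad
\Mn(x(n)\mid x\uhr n)<\eta .
\]
\end{theorem}

The real must depend on $\eta$. Indeed, along a Martin-L\"of random real the
ratio $M/\mu$ stays between two positive constants, so $M$ underestimates the
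bits that occur by at most a constant factor. The next theorem shows that the
randomness of $x$ cannot be raised to the next term of the chain, that $x$
cannot be computably dominated, and that some uncertainty of $\mu$ is needed.

\begin{theorem}[Convergence]\label{thmpos}
Let $\mu$ be a computable measure, $M$ a universal semimeasure, and $x$ a
$\mu$-Martin-L\"of random real.
\begin{enumerate}[\hspace{0.3cm}\upshape(i)]
\item If $x$ is $\mu$-computably random relative to $\emptyset'$, then $M$ and
$\Mn$ converge on $x$.
\item If $x$ is computably dominated, then $M$ converges on $x$.
\item If $\min_b\mu(b\mid x\uhr n)\to0$, then $\Mn$ converges on $x$.
\end{enumerate}
\end{theorem}

Part (i) is a relativization of a known argument. We include it because,
together with Theorem \ref{thmcoin}, it places the threshold for \eqref{q2}
between two adjacent notions.

\subsection{Previous work}
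Hutter and Muchnik \cite{HM} found one universal semimeasure that fails to
converge on one Martin-L\"of random real. That real is computable from
$\emptyset'$, so it is not weakly 2-random. They also built a left-c.e.\
semimeasure that converges on all random reals but is not universal; another
convergent predictor is due to Milovanov \cite{Mil}. The closest result to ours
is that of Lattimore and Hutter \cite{LH}: every universal mixture, normalized
or not, fails on some Martin-L\"of random real. A mixture contains each
left-c.e.\ semimeasure as a summand, so a disturbance in one summand is passed
on to the sum. Under mere domination, $M$ may hide the disturbance under a
larger smooth function, and this is the obstacle in \eqref{q1}. On the positive
side, Miyabe \cite{Miy} obtained convergence on 2-random reals.

Left-c.e.\ \emph{martingales} converge along every weakly 2-random real
\cite{BGKNT,MNZ}. Theorem \ref{thmcoin} shows that left-c.e.\
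\emph{supermartingales} need not, since $2^{n}M(x\uhr n)$ has no limit when
$\eta<1/2$.

Our method comes from Barmpalias and Liu \cite{BL}, who studied restricted
betting and did not consider prediction. They design a local game in which part
of the space is held in reserve. The opponent must either lose outright or
commit capital that he can never withdraw. They then nest these games until a
bounded quantity, in their case variance, is exhausted. We use this scheme with
a different local game, and the bounded quantity is the ratio between the masses
of the two players. The added feature is that our local games can be called off
at no cost, which is what takes us beyond weak 2-randomness. The choice of the
real in \S\ref{secreal} follows the familiar idea of separating Schnorr from
computable randomness by very sparse events, as in \cite{NST}. Games have
recently been applied to a different problem on Solomonoff induction by Bauwens
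and Kuznetsov \cite{BK}.

\subsection{Organization}
Theorem \ref{thmmain}, and with it Theorem \ref{thmcoin}, is proved in
\S\ref{secneg}. Theorem \ref{thmpos} is proved in \S\ref{secpos}, which can be
read independently. Open problems are in \S\ref{secconc}.

\subsection{Notation}\label{notation}
We use $\sigma,\tau,\rho,\xi$ for binary strings and $x$ for reals. We write
$\preceq$ for the prefix relation, $x\uhr n$ for the first $n$ bits of $x$, and
$[\sigma]$ for the set of reals extending $\sigma$. For a set $F$ of strings,
$\mu(F)$ is the measure of $\bigcup_{\sigma\in F}[\sigma]$. We put
$\mu(b\mid\sigma)=\mu(\sigma b)/\mu(\sigma)$, and
$\mu(X\mid\sigma)=\mu(X\cap[\sigma])/\mu(\sigma)$ for a set $X$ of reals.

With respect to a computable probability measure $\mu$, a real $x$ is:
\begin{itemize}
\item \emph{weakly 2-random} if it lies in no null $\Pi^0_2$ class;
\item \emph{Schnorr random relative to $\emptyset'$} if $x\notin\bigcap_iU_i$
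whenever the $U_i$ are uniformly $\Sigma^0_1(\emptyset')$ and their measures
are uniformly $\emptyset'$-computable and satisfy $\mu(U_i)\leq2^{-i}$;
\item \emph{computably random relative to $\emptyset'$} if $\mu(x\uhr n)>0$ for
all $n$, and $N(x\uhr n)/\mu(x\uhr n)$ is bounded for every
$\emptyset'$-computable semimeasure $N$;
\item \emph{2-random} if it is Martin-L\"of random relative to $\emptyset'$.
\end{itemize}
The second notion implies the first, because $\emptyset'$ computes the measures
of $\Sigma^0_1$ classes. A real is \emph{computably dominated} if each function
that it computes is bounded by a computable function.

We use two standard facts about a $\mu$-Martin-L\"of random real $x$; see
\cite{DH}. First, $M(x\uhr n)/\mu(x\uhr n)$ is bounded for each left-c.e.\
semimeasure $M$ (Levin). Second, if $S$ is a c.e.\ set of strings and
$\sum_{\sigma\in S}\mu(\sigma)<\infty$, then $x$ has finitely many prefixes in
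$S$ (Solovay).

\section{Defeat universal semimeasures}\label{secneg}

Fix $\mu,\gamma,\delta$ as in Theorem \ref{thmmain}. By increasing $\delta$ we
may assume that it is rational.

We view the theorem as a game. Bob enumerates $M$, and Alice enumerates a
semimeasure $\nu$ of very small total mass. Universality obliges Bob to keep
$M\geq\nu$, and neither player can take mass back. Alice wants many strings
$\sigma$ at which $M(\sigma1)$ is much smaller than $M(\sigma0)$. Her strategy
has three ingredients.

\begin{enumerate}[1.]
\item \emph{A local dichotomy.} Alice puts mass on $\sigma0$ and holds back
almost all of the share of $\sigma1$. If Bob leaves $\sigma1$ light, he
mispredicts at $\sigma$. If he makes it heavy, she sends the reserve to
$\sigma0$, and his mass on $\sigma1$ is wasted.
\item \emph{Nesting.} She repeats the play with the redirected mass. The waste
adds up, so in some region Bob must decline to respond on a set of positive
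measure.
\item \emph{Retraction.} Until Bob responds, she can call off a play by
delivering the reserve after all. She does so on a schedule that $\emptyset'$
cannot bound. This hides the surviving plays from Schnorr tests relative to
$\emptyset'$.
\end{enumerate}

We first describe the board on which the game is played.

\begin{definition}[Forks]
Given $\sigma$, wait until $\mu(\sigma)>0$ is verified. Then approximate
$\min_b\mu(b\mid\sigma)$ until it is seen either to exceed $\delta$ or to be
below $\gamma$. If the former is seen first, call $\sigma$ a \emph{fork}. The
\emph{rank} of a fork $\sigma$ is the number of forks that are proper prefixes
of it. Its \emph{trace} $y(\sigma)$ lists the bits of $\sigma$ that immediately
follow those forks.
\end{definition}

For $\mu=\lambda$ and $\gamma=1/2$, every string is a fork and is its own
trace. In general, the forks can be enumerated together with their traces. The
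forks of rank $r$ have length at least $r$ and form a prefix-free set. This set
has measure $1$ because $\mu$ is $\gamma$-uncertain. By induction on the length
of a string $w$, for each fork $\sigma$ we have
\begin{equation}\label{eqtrace}
\delta^{|w|}\mu(\sigma)\;\leq\;
\mu\{\text{forks }\rho\succeq\sigma: y(\rho)=y(\sigma)w\}
\;\leq\;(1-\delta)^{|w|}\mu(\sigma).
\end{equation}

\begin{definition}[Schedule]
Let $W_{e,t}$ be the part of the $e$th c.e.\ set $W_e$ enumerated by stage $t$.
The \emph{label} of $s=\langle e,t\rangle$ is $e(s)=e$. Call $s$
\emph{permanent} if $t$ is least with $W_{e,t}=W_e$, and let $A$ be the set of
permanent numbers. The complement of $A$ is c.e. We say that $s$ \emph{expires}
when it is enumerated into this complement.
\end{definition}

Each label belongs to at most one permanent number, and it belongs to one
exactly when $W_e$ is finite. Consequently
\begin{equation}\label{eqlate}
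\parbox{10.5cm}{for every function $g\leq_T\emptyset'$ there are infinitely
many $s\in A$ with $s>g(e(s))$.}
\end{equation}
Otherwise, since $A\leq_T\emptyset'$, the oracle $\emptyset'$ would decide the
$\Sigma^0_2$-complete set $\{e:W_e\text{ is finite}\}$.

\begin{definition}[The $L$-board]
Let $L\geq1$ be such that $\beta:=(1-\delta)^L\leq1/4$. Put
\[
\ell(e)=L(e+2)+1,\qquad n_0=0,\qquad n_{s+1}=n_s+\ell(e(s)).
\]
A \emph{node of level $s$} is a fork $\rho$ of rank $n_s$. Its
\emph{successors} are the nodes of level $s+1$ that extend it. A \emph{gate of
level $s$ with base $\rho$} is a fork $\sigma\succeq\rho$ with trace
$y(\rho)0^{L(e(s)+1)}$. A successor of $\rho$ that extends the gate $\sigma$
has trace $y(\sigma)bv$, where $b$ is a bit and $|v|=L$. We call it
\begin{itemize}
\item an \emph{anchor} of $\sigma$ if $b=0$ and $v$ begins with $0$;
\item a \emph{spare} of $\sigma$ if $b=0$ and $v$ begins with $1$;
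\item a \emph{probe} of $\sigma$ if $b=1$ and $v=0^L$;
\item a \emph{bait} of $\sigma$ if $b=1$ and $v\neq0^L$.
\end{itemize}
Let $\Hit_s$ be the set of reals that extend a probe of a gate of level $s$.
Let $\Miss_s$ be the set of reals that extend a spare or a bait of such a gate.
Finally, let $\Miss_{\geq s}=\bigcup\{\Miss_r: r\in A,\ r\geq s\}$.
\end{definition}

All of these sets are open, and $\Hit_s\cap\Miss_s=\emptyset$. Anchors and
spares extend $\sigma0$, while probes and baits extend $\sigma1$. By
\eqref{eqtrace}, at each gate $\sigma$,
\begin{equation}\label{eqgate}
\mu(\text{anchors}),\ \mu(\text{spares})\geq\delta^2\mu(\sigma),
\qquad \mu(\text{probes})\leq\beta\mu(\sigma).
\end{equation}
Also $\mu(\Miss_r\mid\rho)\leq\beta^{e(r)+1}$ for each node $\rho$ of level at
most $r$. Permanent numbers have distinct labels, so each node $\rho$ of level
$s$ satisfies
\begin{equation}\label{eqnode}
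\mu(\Hit_s\mid\rho)\geq\delta^{\ell(e(s))},\qquad
\mu(\Miss_{\geq s}\mid\rho)\leq\sum_{e\geq0}\beta^{e+1}\leq2\beta\leq\tfrac12 .
\end{equation}

The first of our two lemmas records what Alice achieves. The second turns this
into a real, and does not mention $M$.

\begin{lemma}\label{lemgame}
Let $M$ be a universal semimeasure and $\eta>0$. There are $L$, $s_0$ and a
$\Pi^0_1$ class $P$ such that on the $L$-board:
\begin{enumerate}[\hspace{0.3cm}\upshape(i)]
\item $\mu(P\setminus\Miss_{\geq s_0})>0$;
\item if $x\in P\setminus\Miss_{\geq s_0}$ and $x\in\Hit_s$, where $s\in A$ and
$s\geq s_0$, then the gate $\sigma\prec x$ of level $s$ satisfies
$\Mn(1\mid\sigma)<\eta$.
\end{enumerate}
\end{lemma}

\begin{lemma}\label{lemreal}
On any $L$-board, let $P$ be a $\Pi^0_1$ class with
$\mu(P\setminus\Miss_{\geq s_0})>0$. Then some
$x\in P\setminus\Miss_{\geq s_0}$ is $\mu$-Schnorr random relative to
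$\emptyset'$ and lies in $\Hit_s$ for infinitely many $s\in A$.
\end{lemma}

\begin{proof}[Proof of Theorem \ref{thmmain} using Lemmas \ref{lemgame} and
\ref{lemreal}]
Take $L,s_0,P$ from the first lemma and $x$ from the second. For infinitely
many $s\in A$ with $s\geq s_0$, the real $x$ passes through a gate $\sigma$ of
level $s$ and then through one of its probes. The bit of $x$ that follows
$\sigma$ is therefore $1$. We have $\mu(1\mid\sigma)\geq\delta$ because $\sigma$
is a fork, and $\Mn(1\mid\sigma)<\eta$ by Lemma \ref{lemgame}(ii).
\end{proof}

The remainder of the section is arranged as follows.
\begin{align*}
&\text{Alice's strategy (\S\ref{secstrategy})}\ +\
\text{nesting (\S\ref{secnest})}
&&\Longrightarrow\ \text{Lemma \ref{lemgame}};\\
&\text{the schedule \eqref{eqlate}}\ +\
\text{compactness (\S\ref{secreal})}
&&\Longrightarrow\ \text{Lemma \ref{lemreal}}.
\end{align*}

\subsection{A strategy with retractable moves}\label{secstrategy}
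Fix $M$ and $\eta$, and a rational $\theta$ with
$0<\theta<\min\{1,\eta\delta^2\}$. The strategy depends on a rational
$m\in(0,1]$, which is Alice's total mass. She plays on the $L$-board for the
least $L$ such that
\begin{equation}\label{eqbeta}
\beta=(1-\delta)^L\leq m\theta\delta/12 .
\end{equation}
She assigns to some nodes $\rho$ a positive computable real $h(\rho)$, the
\emph{height} of $\rho$. The \emph{mass} of $\rho$ is then $h(\rho)\mu(\rho)$.
A height is never changed once it is assigned.

\begin{strategy}
Each node of level $0$ receives height $m$. Suppose that a node $\rho$ of level
$s$ has received its height.
\begin{enumerate}[1.]
\item Each successor of $\rho$ that is neither a spare nor a bait receives
height $h(\rho)$.
\item For each gate $\sigma$ with base $\rho$, run two searches in parallel.
One waits for $s$ to expire. The other waits for a verification of the
$\Sigma^0_1$ statement
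\begin{equation}\label{eqheavy}
M(\sigma1)>\theta\,h(\rho)\,\mu(\sigma1).
\end{equation}
Act only on the search that succeeds first.
\begin{itemize}
\item If $s$ expires first, $\sigma$ is \emph{released}. Its spares and baits
receive height $h(\rho)$.
\item If \eqref{eqheavy} is verified first, $\sigma$ is \emph{trapped}. Its
baits never receive a height, and its spares receive height
\[
h(\rho)\Big(1+\frac{\mu(\text{baits of }\sigma)}
{\mu(\text{spares of }\sigma)}\Big).
\]
\item If neither search succeeds, $\sigma$ is \emph{pending}, and its spares
and baits never receive a height.
\end{itemize}
\end{enumerate}
\end{strategy}

The measures of the four classes of successors above $\sigma$ are left-c.e.\
and add up to $\mu(\sigma)$, so they are uniformly computable. The denominator
above is positive by \eqref{eqgate}. Hence the strategy is effective, and the
set of trapped gates is c.e.

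In each case, the total mass of the successors of $\rho$ is at most the mass of
$\rho$. The nodes of level $0$ have total mass $m$. It follows by induction
that any finite prefix-free set of nodes with heights has total mass at most
$m$. Define
\[
\nu_m(\xi)=\sup_F\sum_{\rho\in F}h(\rho)\mu(\rho),
\]
where $F$ ranges over the finite prefix-free sets of nodes $\rho\succeq\xi$
that receive heights. Then $\nu_m$ is a semimeasure with $\nu_m\leq m$, and it
is left-c.e.\ uniformly in $m$.

\begin{claim}\label{claimdom}
There is $m$ with $M\geq\nu_m$.
\end{claim}
\begin{proof}
The sum $\sum_{k\geq1}2^k\nu_{4^{-k}}$ is a left-c.e.\ semimeasure. So there is
$c>0$ such that $M\geq c\,2^k\nu_{4^{-k}}$ for all $k\geq1$. Take $m=4^{-k}$
with $c\,2^k\geq1$.
\end{proof}

We fix this $m$, together with the corresponding board and heights.

\subsection{Nesting: proof of Lemma \ref{lemgame}}\label{secnest}
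Let $R$ be the ratio that Alice forces at all of her nodes:
\[
R=\inf\Big\{\frac{M(\rho)}{h(\rho)\mu(\rho)}:
\rho\text{ is a node that receives a height}\Big\}.
\]
The nodes of level $0$ have total mass $m$, and the values of $M$ on them add
up to at most $1$. Therefore
\begin{equation}\label{eqR}
R\leq1/m .
\end{equation}
At a trapped gate, Bob pays the ratio $R$ on the redirected mass, and he also
pays for his own response.

\begin{claim}\label{claimtrap}
If $\sigma$ is a trapped gate with base $\rho$, then
\[
M(\sigma)\geq\big((1-\beta)R+\theta\delta\big)\,h(\rho)\,\mu(\sigma).
\]
\end{claim}
\begin{proof}
The anchors and spares of $\sigma$ form a prefix-free set of extensions of
$\sigma0$. By the strategy and \eqref{eqgate}, their total mass is
\[
h(\rho)\big(\mu(\sigma)-\mu(\text{probes of }\sigma)\big)
\geq(1-\beta)h(\rho)\mu(\sigma).
\]
Thus $M(\sigma0)\geq R(1-\beta)h(\rho)\mu(\sigma)$. Since $\sigma$ is a fork,
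\eqref{eqheavy} gives $M(\sigma1)\geq\theta\delta\,h(\rho)\mu(\sigma)$. Add the
two inequalities.
\end{proof}

Rather than count the layers of nested traps, we go directly to a node where
the infimum is almost attained. Fix a node $\tau$ with a height such that
\begin{equation}\label{eqtau}
M(\tau)<\big(R+\theta\delta/4\big)\,h(\tau)\,\mu(\tau).
\end{equation}
Let $s_0$ be its level and write $\Miss=\Miss_{\geq s_0}$. Define the
$\Pi^0_1$ class
\[
P=[\tau]\setminus\bigcup\{[\sigma]:\sigma\succeq\tau
\text{ is a trapped gate}\}.
\]

\begin{claim}\label{claimconst}
Let $x\in[\tau]\setminus\Miss$, and let $\rho\prec x$ be a node of level
$s\geq s_0$. Suppose that no gate $\sigma$ with $\tau\preceq\sigma\prec\rho$ is
trapped. Then $\rho$ receives height $h(\tau)$.
\end{claim}
\begin{proof}
We use induction on $s$. If $s=s_0$ then $\rho=\tau$. If $s>s_0$, then $\rho$
is a successor of a node of height $h(\tau)$. It inherits this height at once,
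unless it is a spare or a bait of some gate $\sigma$. In that case
$x\in\Miss_{s-1}$, so $s-1\notin A$. Then $s-1$ expires, and $\sigma$ is not
pending. Since $\sigma$ is not trapped, it is released, and $\rho$ again
receives height $h(\tau)$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lemgame}]
(i) Suppose that $P\setminus\Miss$ is null. Among the minimal trapped gates
extending $\tau$, let $T$ consist of those $\sigma$ with
$[\sigma]\not\subseteq\Miss$. The set $T$ is prefix-free and covers
$[\tau]\setminus(P\cup\Miss)$. So \eqref{eqnode} gives
$\mu(T)\geq(1-2\beta)\mu(\tau)$. By Claim \ref{claimconst}, the base of each
gate in $T$ has height $h(\tau)$. Summing Claim \ref{claimtrap} over $T$, we get
\begin{align*}
\frac{M(\tau)}{h(\tau)\mu(\tau)}
&\geq(1-2\beta)\big((1-\beta)R+\theta\delta\big)\\
&\geq R-3\beta R+\theta\delta/2\\
&\geq R+\theta\delta/4 ,
\end{align*}
where the last step uses \eqref{eqR} and \eqref{eqbeta}. This contradicts
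\eqref{eqtau}.

(ii) Let $x,s,\sigma$ be as in the statement. By Claim \ref{claimconst}, the
base of $\sigma$ has height $h(\tau)$. The number $s$ never expires, and
$\sigma$ is not trapped because $x\in P$. Hence \eqref{eqheavy} is false, and
\[
M(\sigma1)\leq\theta\,h(\tau)\,\mu(\sigma).
\]
The anchors of $\sigma$ receive height $h(\tau)$. By Claim \ref{claimdom} and
\eqref{eqgate},
\[
M(\sigma0)\geq\nu_m(\sigma0)\geq\delta^2h(\tau)\,\mu(\sigma).
\]
Therefore
$\Mn(1\mid\sigma)\leq M(\sigma1)/M(\sigma0)\leq\theta/\delta^2<\eta$.
\end{proof}

\subsection{Proof of Lemma \ref{lemreal}}\label{secreal}
Write $\Miss=\Miss_{\geq s_0}$. Call a closed set $Q$ \emph{tame} if, given
$i$, the oracle $\emptyset'$ can find a clopen set $Z$ with
$\mu(Q\mathbin{\triangle}Z)<2^{-i}$. The complement of a
$\Sigma^0_1(\emptyset')$ class of $\emptyset'$-computable measure is tame. In
particular, $\Pi^0_1$ classes are tame. A finite intersection of tame sets is
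tame.

The next claim says that a tame set cannot steer clear of the probes of the
permanent levels.

\begin{claim}\label{claimhit}
Let $Q$ be tame, with $\mu(Q\setminus\Miss)>0$. Then there are infinitely many
$s\in A$ such that $\mu\big((Q\cap\Hit_s)\setminus\Miss\big)>0$.
\end{claim}
\begin{proof}
Fix a rational $q$ with $0<q\leq\mu(Q\setminus\Miss)$. Since $Q$ is tame, there
are a function $g\leq_T\emptyset'$ and clopen sets $Z_e$, determined by the
first $g(e)$ bits, such that
\begin{equation}\label{eqapprox}
\mu(Q\mathbin{\triangle}Z_e)<\tfrac14\,q\,\delta^{\ell(e)}.
\end{equation}
By \eqref{eqlate}, infinitely many $s\in A$ satisfy $s\geq s_0$ and
$s>g(e(s))$. Fix such an $s$, let $e=e(s)$, and put
\[
E=Z_e\setminus\bigcup\{\Miss_r:r\in A,\ s_0\leq r<s\}.
\]
Then $\mu(E)\geq3q/4$. Each node $\rho$ of level $s$ has length at least
$n_s\geq s>g(e)$, and it decides membership in $\Miss_r$ for all $r<s$. So
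$[\rho]$ is either contained in $E$ or disjoint from it. Apply the first bound
of \eqref{eqnode} to the nodes of level $s$ inside $E$, and the second to the
probes among their successors. This gives
\[
\mu\big((E\cap\Hit_s)\setminus\Miss_{\geq s+1}\big)
\geq\tfrac34\,q\cdot\delta^{\ell(e)}\cdot\tfrac12
>\tfrac14\,q\,\delta^{\ell(e)} .
\]
The set on the left is contained in $Z_e$. It is disjoint from $\Miss$, because
$\Hit_s$ is disjoint from $\Miss_s$. By \eqref{eqapprox}, it meets $Q$ in a set
of positive measure.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lemreal}]
List the countably many Schnorr tests relative to $\emptyset'$. We define tame
sets $P=Q_0\supseteq Q_1\supseteq\cdots$ with $\mu(Q_j\setminus\Miss)>0$.

Given $Q_j$, choose a member $U$ of the $j$th test with
$\mu(U)<\mu(Q_j\setminus\Miss)$. Apply Claim \ref{claimhit} to $Q_j\setminus U$.
We obtain $s\in A$ with $s>j$, and a probe $\rho$ of a gate of level $s$, such
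that the tame set
\[
Q_{j+1}=(Q_j\setminus U)\cap[\rho]
\]
has positive measure outside $\Miss$.

Since $\Miss$ is open, the sets $Q_j\setminus\Miss$ form a decreasing sequence
of nonempty compact sets. Any real in their intersection lies in
$P\setminus\Miss$, passes every test, and belongs to $\Hit_s$ for infinitely
many $s\in A$.
\end{proof}

\section{Reals on which prediction converges}\label{secpos}

Let $\mu$, $M$ and $x$ be as in Theorem \ref{thmpos}. Fix positive rationals
$c,C$ such that $M\geq c\,\mu$ and $M(x\uhr n)<C\mu(x\uhr n)$ for all $n$.

\subsection{Bounding the variance}
The following argument is due to Vovk \cite{Vovk} and to Hutter and Muchnik
\cite{HM}. We only observe that it can be run relative to $\emptyset'$.

\begin{proof}[Proof of Theorem \ref{thmpos}(i)]
For $\sigma$ with $\mu(\sigma)>0$, put
\begin{align*}
H(\sigma)&=\sum_{b<2}\Big(\sqrt{M(b\mid\sigma)}-\sqrt{\mu(b\mid\sigma)}\Big)^2,\\
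N(\sigma)&=\sqrt{M(\sigma)\mu(\sigma)}\,
\exp\Big(\tfrac12\sum_{i<|\sigma|}H(\sigma\uhr i)\Big),
\end{align*}
and let $N(\sigma)=0$ if $\mu(\sigma)=0$. Expanding the squares gives
\[
\sum_{b<2}\sqrt{M(b\mid\sigma)\mu(b\mid\sigma)}\leq1-H(\sigma)/2
\leq\exp(-H(\sigma)/2).
\]
So $N$ is a semimeasure, and it is computable from $\emptyset'$. Hence $N/\mu$
is bounded along $x$. Since $M\geq c\,\mu$, it follows that
$\sum_nH(x\uhr n)<\infty$. Thus
$M(b\mid x\uhr n)-\mu(b\mid x\uhr n)\to0$ for both $b$. In particular the two
forecasts have sum tending to $1$, so $\Mn$ converges on $x$ as well.
\end{proof}

\subsection{Computably dominated reals}
Here we combine the weak 2-randomness of computably dominated random reals
\cite{NST} with a density argument of the kind used in \cite{BGKNT,MNZ}.

\begin{proof}[Proof of Theorem \ref{thmpos}(ii)]
If $x$ lies in a $\Pi^0_2$ class $\bigcap_iU_i$, then the stage at which $x$
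enters $U_i$ is bounded by a computable function of $i$. So $x$ lies in a
$\Pi^0_1$ subclass of $\bigcap_iU_i$. Since $x$ belongs to no null $\Pi^0_1$
class, it is weakly 2-random.

The ratio $M/\mu$ stays in $[c,C]$ along $x$, so it is enough to show that it
has a limit. Suppose instead that it is infinitely often below $p$ and
infinitely often above $q$, where $0<p<q$ are rational. The reals with
infinitely many prefixes $\xi$ such that $M(\xi)>q\mu(\xi)$ form a $\Pi^0_2$
class. Let $P$ be a $\Pi^0_1$ subclass containing $x$. Covering $P\cap[\sigma]$
by the minimal such $\xi\succeq\sigma$ shows that
$\mu(P\cap[\sigma])\leq M(\sigma)/q$. Hence $\mu(P\mid\sigma)<p/q$ for
infinitely many $\sigma\prec x$.

Write $P=\bigcap_tP_t$ for a computable decreasing sequence of clopen sets. Let
$V_t$ be the union of the $[\sigma]$ with
\[
\mu\big([\sigma]\cap(P_t\setminus P)\big)>(1-p/q)\,\mu(\sigma).
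\]
The $V_t$ are uniformly $\Sigma^0_1$, and
$\mu(V_t)\leq\mu(P_t\setminus P)/(1-p/q)\to0$. Each $V_t$ contains $x$, since
$[\sigma]\subseteq P_t$ for all long $\sigma\prec x$. This contradicts the weak
2-randomness of $x$.
\end{proof}

\subsection{Nearly certain bits}
Theorem \ref{thmpos}(iii) follows at once from the next lemma.

\begin{lemma}
For each $\eta>0$ there is $\zeta>0$ such that, for all but finitely many $n$
and for both $b$, if $\mu(b\mid x\uhr n)<\zeta$ then
$\Mn(b\mid x\uhr n)<\eta$.
\end{lemma}
\begin{proof}
Choose a positive rational $\varepsilon<c\eta$, and let
$\zeta=\varepsilon/2C$. Let $(M_t)$ be a computable nondecreasing sequence of
semimeasures with limit $M$. Say that $t$ is a \emph{witness} for the string
$\sigma b$ if
\[
M_t(\xi)<C\mu(\xi)\ \text{ for all }\xi\preceq\sigma,\qquad
\mu(\sigma b)<\zeta\mu(\sigma),\qquad
M_t(\sigma b)>\varepsilon\mu(\sigma).
\]
The set $S$ of strings that have a witness is c.e. Fix a witness for each
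member of $S$. For finite $F\subseteq S$, put
$w(F)=\sum_{\sigma b\in F}\mu(\sigma)$. We show by induction on $|F|$ that
\begin{equation}\label{eqweight}
w(F)\leq(2/\varepsilon)\,M_t(\xi)
\end{equation}
whenever all members of $F$ extend $\xi$ and their witnesses are at most $t$.

The case $F=\emptyset$ is trivial. Otherwise, split $F$ according to its
minimal elements and use the semimeasure inequality. This reduces us to the
case where $\xi=\sigma b$ is itself in $F$. Let $F'=F\setminus\{\xi\}$. If $F'$
is nonempty, let $t'$ be the largest witness of its members. Then $t'$ is a
witness for a proper extension of $\xi$, so
\[
M_{t'}(\xi)<C\mu(\xi)<C\zeta\mu(\sigma)=\varepsilon\mu(\sigma)/2 .
\]
The induction hypothesis gives $w(F')\leq\mu(\sigma)$, which also holds when
$F'$ is empty. Hence $w(F)\leq2\mu(\sigma)\leq(2/\varepsilon)M_t(\xi)$, proving
\eqref{eqweight}.

It follows that $\sum_{\sigma b\in S}\mu(\sigma)\leq2/\varepsilon$. By
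Solovay's criterion, only finitely many $\sigma\prec x$ have $\sigma0\in S$ or
$\sigma1\in S$. Consider any other $\sigma\prec x$, and a bit $b$ with
$\mu(b\mid\sigma)<\zeta$. Every $t$ satisfies the first two conditions for
being a witness for $\sigma b$, so the third always fails. Thus
$M(\sigma b)\leq\varepsilon\mu(\sigma)$. Since
$M(\sigma0)+M(\sigma1)\geq c\,\mu(\sigma)$, we get
$\Mn(b\mid\sigma)\leq\varepsilon/c<\eta$.
\end{proof}

\section{Conclusion}\label{secconc}
No choice of universal semimeasure makes Solomonoff's theorem true for all
Martin-L\"of random reals, or even for all reals that are Schnorr random
relative to $\emptyset'$. Domination allows a predictor to hide any one
disturbance. Each concealment wastes mass, however, and nesting makes the total
waste unaffordable.

Two problems remain. First, our results do not give an exact description of the
random reals on which all universal semimeasures converge. By Theorem
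\ref{thmpos}(ii), this class includes the computably dominated random reals, so
it is not determined by the chain of notions considered above. Second, Theorem
\ref{thmmain} assumes that uncertain positions recur with probability one,
while Theorem \ref{thmpos}(iii) covers the reals on which they die out. The
intermediate sources are not covered:
\begin{equation*}
\parbox{11cm}{If uncertain positions recur with positive $\mu$-probability,
must every normalized universal semimeasure fail to converge on some
$\mu$-Martin-L\"of random real?}
\end{equation*}
Our strategy does not decide this, because Alice's redirected mass may land in
a region where the source has become deterministic.

\end{document}
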